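\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Gb}{\overline G}
\newcommand{\db}{\overline d}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{The Nordhaus--Gaddum problem for Kemeny's constant,\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K(G)$ be Kemeny's constant of a graph $G$ on $n$ vertices. We determine, up to an additive constant, the largest value of $\min\{\K(G),\K(\Gb)\}$ when $G$ and its complement $\Gb$ are connected. This value is $n+(4/27)^{1/4}n^{3/4}+O(\sqrt n)$, with no assumption on the degrees. We also find the trade-off between the two constants: if $a\le b$ tend to infinity, then $\K(\Gb)-n\sim a$ and $\K(G)-n\sim b$ can hold together exactly when $a^3b\le(4/27+o(1))n^3$. The case of a disconnected graph is settled up to an additive constant as well.
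\end{abstract}

\section{Introduction}

Kemeny's constant is the average time that a random walk needs to reach a target drawn from its stationary distribution. Let $G$ be a connected simple graph with vertex set $V$, with $n\ge2$ vertices and $m$ edges. Write $d_v$ for the degree of $v$, $\pi(v)=d_v/2m$ for the stationary distribution, and $m_{u,v}$ for the mean first passage time from $u$ to $v$. Then
\[
\K(G)=\sum_{v\ne u}\pi(v)\,m_{u,v},
\]
and the sum does not depend on $u$. If $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ are the eigenvalues of the transition matrix and $r_{u,v}$ is the effective resistance between $u$ and $v$, then (see \cite{KMC})
\begin{equation}\label{eq:K}
\K(G)=\sum_{i=2}^n\frac1{1-\lambda_i}=\frac1{4m}\sum_{u,v\in V}d_ud_vr_{u,v}.
\end{equation}
Kemeny's constant always exceeds $n-2$, and it can be of order $n^3$. For a disconnected graph it is taken to be infinite.

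A Nordhaus--Gaddum problem asks how the values of an invariant on a graph $G$ and on its complement $\Gb$ constrain each other. For Kemeny's constant, this study was begun by Kim, Madras, Chan, Kempton, Kirkland and Knudson \cite{KMC}. They proved that $\min\{\K(G),\K(\Gb)\}=O(n)$ when the maximum degree of $G$ is $n-O(1)$ or $n-\Omega(n)$, and that every join has Kemeny's constant at most $3n$. Li, Sun and Yang \cite{LSY} removed the degree condition, showing that
\[
\min\{\K(G),\K(\Gb)\}\le(8+2\sqrt5)n-(10+2\sqrt5)
\]
for every graph. They asked for the best leading constant and for extremal families.

There is a parallel line of work on the spectral gap $1-\lambda_2$. Kim and Madras \cite{KM} constructed connected complementary pairs in which both gaps are $O(n^{-3/4})$. Sun, Zhang and Das \cite{SZD} proved that the least possible value of the larger gap, over connected pairs, is $(54^{1/4}+o(1))n^{-3/4}$. Their proof uses a cubic trade-off between the two gaps, together with the constant $4/27$ that comes from lollipop graphs, and both features reappear below. A bound on the gap controls only the largest of the $n-1$ terms in \eqref{eq:K}, however, and inserting this one gives only $\min\{\K(G),\K(\Gb)\}=O(n^{7/4})$.

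Our results are expressed through two functions of a positive integer $h$:
\begin{align*}
\Lambda(h)&=\max\{pq(q-1)+p(p-1)+q:\ p,q\in\mathbb Z,\ p\ge0,\ q\ge2,\ p+q=h+1\},\\
W_n(h)&=\frac{(\sqrt n-\sqrt{h+1})^2}{h}\qquad(h<n).
\end{align*}
The first is about $4h^3/27$, and the second is about $n/h$ when $h=o(n)$. The main result, Theorem \ref{thm:main}, says that if $G$ and $\Gb$ are connected, then for some $h$ one of them has Kemeny's constant at most $n+\Lambda(h)+O(1)$ and the other at most $n+W_n(h)+O(1)$. With a matching construction, this shows that the largest value of $\min\{\K(G),\K(\Gb)\}$ over connected pairs is
\[
n+\max_{1\le h<n}\min\{\Lambda(h),W_n(h)\}+O(1)\;=\;n+\Bigl(\frac4{27}\Bigr)^{1/4}n^{3/4}+O(\sqrt n).
\]
In particular, one graph of every connected pair has asymptotically the same Kemeny's constant as the complete graph.

In Section \ref{sec:linked} we bound Kemeny's constant by stopping the walk at a well-connected set of vertices. Section \ref{sec:lollipop} shows that lollipops are extremal for the main term of this bound. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:sharp} gives the construction and treats disconnected graphs. In Section \ref{sec:app} we deduce the formula above and describe all attainable pairs $(\K(G),\K(\Gb))$ asymptotically. Section \ref{sec:disc} lists some remaining questions.

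\subsection{Notation and preliminaries}

We write $N(v)$ for the neighbourhood of $v$, and for $S\subseteq V$ we put $d_S(v)=|N(v)\cap S|$ and $\vol(S)=\sum_{v\in S}d_v$. A bar, as in $\db_S(v)$, refers to the complement. The vector of degrees is $\mathbf d$, the indicator vector of $S$ is $\one_S$, and $e_v=\one_{\{v\}}$. Implied constants are absolute, except that in Section \ref{sec:linked} they may depend on a parameter $c$.

Since $\sum_{i\ge2}\lambda_i=-1$, the \emph{excess} of a connected graph satisfies
\begin{equation}\label{eq:excess}
\E(G):=\K(G)-n+2=\sum_{i=2}^n\frac{\lambda_i^2}{1-\lambda_i}>0.
\end{equation}

Let $L$ be the Laplacian matrix and $L^\dagger$ its Moore--Penrose inverse. For a vector $z$ with sum zero, put
\begin{equation}\label{eq:norm}
\|z\|^2=z^TL^\dagger z=\max_f\,(2z^Tf-f^TLf).
\end{equation}
Thus $r_{u,v}=\|e_u-e_v\|^2$. The Euclidean norm is written $|z|$. If vectors $z_i$ with weights $w_i$ have weighted mean $z_*$, then
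\begin{equation}\label{eq:var}
\sum_iw_i\|z_i-y\|^2=\sum_iw_i\|z_i-z_*\|^2+\Bigl(\sum_iw_i\Bigr)\|z_*-y\|^2,
\end{equation}
and the same identity holds for any quadratic form. Standard facts about electrical networks and Green's functions can be found in \cite[Chapter 2]{LP}.

Set $\Lambda(0)=0$. The function $\Lambda$ is increasing. With $s=h+1$ and $q=2s/3+y$, the quantity maximized in its definition equals $\frac4{27}s^3-\frac19s^2-y^2(q+s/3)+O(s|y|+s)$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda(h)=\tfrac4{27}h^3+\tfrac13h^2+O(h),\qquad \Lambda(h)-\Lambda(h-1)=\tfrac49h^2+O(h).
\end{equation}
The function $W_n$ is decreasing. From $W_n(h)=1+(n+1)/h-2\sqrt{n(h+1)}/h$ we also get
\begin{equation}\label{eq:W}
0\le W_n(h)\le\frac nh,\qquad W_n(h-1)-W_n(h)\le\frac{n+1}{h(h-1)}\quad(h\ge2).
\end{equation}

\section{Kemeny's constant of a graph with a linked set}\label{sec:linked}

Let $\bp_v$ be the uniform probability vector on $N(v)$.

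\begin{lemma}\label{lem:formula}
If $G$ is connected and $\nu$ is a probability vector on $V$, then
\[
\E(G)=\sum_{v\in V}d_v\|\bp_v-\nu\|^2-2m\|\pi-\nu\|^2.
\]
Moreover, $\K(G)\le\sum_vd_vr_{v,o}$ for every vertex $o$.
\end{lemma}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:var}, $\K(G)=\sum_vd_v\|e_v-\pi\|^2\le\sum_vd_v\|e_v-e_o\|^2$. Since $e_v-\bp_v=Le_v/d_v$, expanding the square gives
\[
d_v\|e_v-\pi\|^2=d_v\|\bp_v-\pi\|^2+1-2\pi(v).
\]
Summing over $v$ proves the formula for $\nu=\pi$. The general case follows from \eqref{eq:var}, because $\sum_vd_v\bp_v=2m\pi$.
\end{proof}

\begin{definition}
Let $c>0$. A set $Y\subseteq V$ is \emph{$c$-linked} in $G$ if $d_v\ge cn$ for all $v\in Y$, and
\[
f^TLf\ge cn\sum_{v\in Y}(f_v-f_Y)^2\qquad\text{for all }f\in\mathbb R^V,
\]
where $f_Y$ is the average of $f$ over $Y$. The empty set counts as $c$-linked. We put $c_0=1/900$.
\end{definition}

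The next lemma takes the place of the bottleneck argument in \cite[Section 3]{KMC}, and it needs no assumption on the degrees. Its proof uses the standard path method for Poincar\'e inequalities.

\begin{lemma}\label{lem:split}
Let $G$ be any graph on $n$ vertices.
\begin{enumerate}
\item[(a)] Every set of vertices of degree at least $0.51n$ is $c_0$-linked.
\item[(b)] If $n\ge25$, there is a partition $V=X\cup Y$, possibly with an empty part, such that $Y$ is $c_0$-linked in $G$ and $X$ is $c_0$-linked in $\Gb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two vertices \emph{close} if they are joined by at least $n/100$ walks of length two, or by at least $n^2/100$ walks of length three. Given $f$, put $\varepsilon=f^TLf$ and $\varepsilon_u=\sum_{w\in N(u)}(f_u-f_w)^2$, so that $\sum_u\varepsilon_u=2\varepsilon$. If $u$ and $v$ are close, apply the Cauchy--Schwarz inequality along each of the walks and add. In either case,
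\[
\frac n{100}(f_u-f_v)^2\le3\Bigl(\varepsilon_u+\varepsilon_v+\frac{2\varepsilon}n\Bigr).
\]
If all pairs of distinct vertices of $Y$ are close, summing over $(u,v)\in Y^2$ gives
\[
\frac n{100}\cdot2|Y|\sum_{v\in Y}(f_v-f_Y)^2\le18|Y|\varepsilon.
\]
So $Y$ is $c_0$-linked, provided its vertices have degree at least $c_0n$. This proves (a).

For (b), let $Y^+=\{v:d_v\ge0.45n\}$ and $X^+=\{v:\db_v\ge0.45n\}$. If all pairs in $Y^+$ are close in $G$, take $Y=Y^+$. The other vertices have degree at least $0.55n-1\ge0.51n$ in $\Gb$, so (a) applies to them. The case that all pairs in $X^+$ are close in $\Gb$ is symmetric.

Otherwise, there are distinct $u,v\in Y^+$ that are not close in $G$, and distinct $u',v'\in X^+$ that are not close in $\Gb$. The sets $A_1=N(u)\setminus N(v)$ and $A_2=N(v)\setminus N(u)$ are disjoint and have size at least $0.44n$. Define $B_1,B_2$ in the same way from $u',v'$ in $\Gb$. Every row and column of the $2\times2$ matrix $(|A_i\cap B_j|)$ has sum at least $3(0.44n)-n=0.32n$. So, after interchanging $u'$ and $v'$ if necessary, both $A_1\cap B_1$ and $A_2\cap B_2$ have size at least $0.16n$. Each pair of vertices, one from each of these sets, is the middle edge of a walk of length three, either from $u$ to $v$ in $G$ or from $u'$ to $v'$ in $\Gb$. Hence $(0.16n)^2<2n^2/100$, a contradiction.
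\end{proof}

For the rest of this section, $G$ is connected and $V=X\cup Y$ is a partition with $Y\ne\emptyset$. Let $g=g_X$ be the inverse of the principal submatrix of $L$ indexed by $X$, extended by zeros to $V\times V$. This Green's function is symmetric, and
\begin{equation}\label{eq:green}
0\le g(u,w)\le g(u,u)\le\min\{\dist(u,Y),\,1/d_Y(u)\}\qquad(u\in X).
\end{equation}
The last inequality holds because $g(u,u)$ is the effective resistance between $u$ and the set $Y$. For the walk started at $u\in X$, the first vertex visited in $Y$ has the distribution $\omega_u$ given by $\omega_u(v)=\sum_{w\in N(v)}g(u,w)$ for $v\in Y$. In particular,
\begin{equation}\label{eq:one}
\sum_{w\in X}g(u,w)\,d_Y(w)=1\qquad(u\in X).
\end{equation}
The main term in our bounds is
\[
\Gamma(X):=\sum_{u\in X}\sum_{w\in N(u)}g_X(u,w)=\sum_{u\in X}\bigl(d_u\,g_X(u,u)-1\bigr).
\]

\begin{lemma}\label{lem:ground}
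We have $\E(G)\ge\Gamma(X)-\mathbf d^Tg\mathbf d/2m$. If $Y$ is $c$-linked, $\nu$ is the uniform distribution on $Y$, and $\xi_u=|\omega_u-\nu|^2=|\omega_u|^2-1/|Y|\le1$, then
\[
\E(G)\le\Gamma(X)-2m\|\pi-\nu\|^2+O\Bigl(1+\frac1n\sum_{u\in X}\min\{d_u,|X|\}\,\xi_u\Bigr).
\]
\end{lemma}

\begin{proof}
For a vector $z$, put $\hat z=\sum_{v\in Y}z_ve_v+\sum_{u\in X}z_u\omega_u$. Then $z=Lgz+\hat z$, where $gz$ is supported on $X$ and $\hat z$ on $Y$. So if $z$ has sum zero,
\begin{equation}\label{eq:orth}
\|z\|^2=z^Tgz+\|\hat z\|^2.
\end{equation}
For $v\in X$ we have $g\bp_v=ge_v-e_v/d_v$, and therefore
\[
\sum_{v\in X}d_v\,\bp_v^Tg\bp_v=\Gamma(X).
\]
By Lemma \ref{lem:formula}, \eqref{eq:orth} and \eqref{eq:var},
\[
\E(G)\ge\sum_{v\in V}d_v(\bp_v-\pi)^Tg(\bp_v-\pi)\ge\Gamma(X)-2m\,\pi^Tg\pi,
\]
which is the lower bound.

Now let $Y$ be $c$-linked. Then
\[
\sum_{v\in Y}d_v\,\bp_v^Tg\bp_v=\sum_{v\in Y}\frac1{d_v}\sum_{u\in N(v)\cap X}\omega_u(v)\le\frac{|X|}{cn}\le\frac1c.
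\]
By \eqref{eq:norm}, a vector $z$ with sum zero that is supported on $Y$ satisfies $\|z\|^2\le|z|^2/(cn)$. Lemma \ref{lem:formula} and \eqref{eq:orth} thus give
\[
\E(G)\le\Gamma(X)-2m\|\pi-\nu\|^2+\frac1c+\frac1{cn}\sum_{v\in V}d_v|\hat\bp_v-\nu|^2.
\]
We have
\[
d_v(\hat\bp_v-\nu)=\sum_{u\in N(v)\cap Y}(e_u-\nu)+\sum_{u\in N(v)\cap X}(\omega_u-\nu).
\]
The first sum has squared length at most $d_v$. Applying Cauchy--Schwarz to the second, we obtain
\[
\sum_{v\in V}d_v|\hat\bp_v-\nu|^2\le2n+2\sum_{u\in X}\xi_u\sum_{v\in N(u)}\frac{d_X(v)}{d_v}.
\]
The inner sum is at most $d_u$. Splitting it between $X$ and $Y$ shows that it is also at most $(1+1/c)|X|$.
\end{proof}

Stopping the walk at a dominating set was used in \cite{LSY}, for a set of size two. Part (b) below gives a sharp bound for linked dominating sets of every size.

\begin{proposition}\label{prop:dom}
Suppose that $Y$ is $c$-linked. Let $X_0=\{u\in X:d_Y(u)=0\}$, $X_1=X\setminus X_0$, $k=|X_0|$ and $R=\sum_{u\in X_1}1/d_Y(u)$.
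\begin{enumerate}
\item[(a)] We have $\E(G)=O(1+k^3+R)$.
\item[(b)] If $k=0$ and $h=|Y|<n$, then
\[
\E(G)\le W_n(h)+O(1+\eta),\qquad\text{where }\eta=\sum_{u\in X}\Bigl(\frac1{d_Y(u)}-\frac1h\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $u\in X$, put $t_u=\sum_{w\in X_1}g(u,w)$. By \eqref{eq:one}, $1/|Y|\le t_u\le1$. The vector $\omega_u$ is a mixture of the uniform distributions on the sets $N(w)\cap Y$, $w\in X_1$, with weights $g(u,w)d_Y(w)$. By convexity, $|\omega_u|^2\le t_u$. Every $f$ supported on $X$ satisfies $f^TLf\ge\sum_{u\in X_1}d_Y(u)f_u^2$. Maximizing over such $f$,
\[
\sum_{u\in X_1}t_u=\one_{X_1}^Tg\one_{X_1}=\max_f\,(2\cdot\one_{X_1}^Tf-f^TLf)\le R.
\]

(a) It follows that $\sum_{u\in X}\xi_u\le\sum_{u\in X}t_u\le k+R$. Every vertex is within distance $k+1$ of $Y$, so \eqref{eq:green} gives
\[
\Gamma(X)\le2\sum_{u\in X}t_u+\sum_{u,w\in X_0}g(u,w)\le2(k+R)+k^2(k+1).
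\]
Now apply Lemma \ref{lem:ground}.

(b) Here $R=|X|/h+\eta$ and $\sum_{u\in X}\xi_u\le\sum_{u\in X}(t_u-1/h)\le\eta$. Let $\gamma_u=\sum_{w\in N(u)}g(u,w)$. Then $\gamma_u+g(u,u)\le t_u$ and $g(u,u)=(1+\gamma_u)/d_u$, so
\[
\gamma_u\le t_u-\frac{1+t_u}{d_u+1}\le t_u-\frac{h+1}{h(d_u+1)}.
\]
With $S=\vol(X)+|X|$, summation and Cauchy--Schwarz give $\Gamma(X)\le R-(h+1)|X|^2/(hS)$.

Next, take $f$ to be a multiple of $\one_X$ in \eqref{eq:norm}. Since $\one_X^TL\one_X\le hn$ and $2m\le\vol(X)+hn$, we get
\[
2m\|\pi-\nu\|^2\ge\frac{\vol(X)^2}{(\vol(X)+hn)hn}\ge\frac{\vol(X)}{hn}-1\ge\frac S{hn}-2.
\]
Finally, as $|X|=n-h$,
\[
\frac{(h+1)|X|^2}{hS}+\frac S{hn}\ge\frac{2|X|\sqrt{h+1}}{h\sqrt n}\ge\frac{2\sqrt{n(h+1)}}h-2.
\]
Lemma \ref{lem:ground} now yields $\E(G)\le(n-2\sqrt{n(h+1)})/h+O(1+\eta)$, which proves (b).
\end{proof}

\section{An extremal property of lollipop graphs}\label{sec:lollipop}

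The \emph{$(p,q)$-lollipop} is a clique $K_q$ with a pendant path of $p$ edges, rooted at the far end of the path. Brightwell and Winkler \cite{BW} proved that lollipops maximize the hitting time. We need an analogue for degree-weighted resistance. We borrow their device of deleting the root inductively while carrying a multiple of the number of edges.

For a connected graph $H$ with root $o$, and for real $t\ge0$, put
\[
F_t(H,o)=\sum_{u\in V(H)}d_u(r_{u,o}+t),\qquad \ell_t(p,q)=(t+p)q(q-1)+2tp+p^2+2q.
\]
Two vertices of $K_q$ are at resistance $2/q$, so the $(p,q)$-lollipop has
\begin{equation}\label{eq:lolli}
F_t=\ell_t(p,q)-4+2/q.
\end{equation}
Let $\psi_n(t)$ be the maximum of $\ell_t(p,q)$ over integers $p\ge0$ and $q\ge2$ with $p+q=n$.

\begin{proposition}\label{prop:lolli}
If $H$ is connected and has $n\ge2$ vertices, then $F_t(H,o)\le\psi_n(t)$ for all $t\ge0$.
\end{proposition}

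\begin{proof}
We use induction on $n$. Fix $t$, and choose $(H,o)$ to maximize $F_t$, with $d=d_o$ as small as possible among the maximizers.

We first show, by a Kelmans-type edge shift, that $N(o)$ is a clique. Let $z\in N(o)$. Form a connected graph $H'$ by replacing the edge $\{o,w\}$ with $\{z,w\}$ for every $w\in N(o)\setminus(N(z)\cup\{z\})$. For $u\ne o$, let $f$ be the voltage on $H$ with $f_o=0$ and $f_u=1$, whose energy is $1/r_{u,o}$. Put $f'_o=0$, and $f'_w=\max\{f_w,f_z-f_w\}$ for $w\ne o$. Then $f'_z=f_z$ and $f'_u=1$. Compare the energy of $f'$ on $H'$ with that of $f$ on $H$.
\begin{itemize}
\item On an edge of $H-o$, or on $\{o,z\}$, the absolute difference does not increase.
\item For a common neighbour $w$ of $o$ and $z$, the sum $f_w^2+(f_z-f_w)^2$ is unchanged.
\item For a shifted edge, $|f'_w-f'_z|\le f_w$.
\end{itemize}
By Dirichlet's principle, no resistance $r_{u,o}$ decreases. The number of edges is unchanged, and only the root can lose degree, so $F_t(H',o)\ge F_t(H,o)$. By the choice of $d$, no edge was shifted. As $z$ was arbitrary, $N(o)$ is a clique. In particular, $H-o$ is connected.

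If $d=n-1$, then $H$ is complete and \eqref{eq:lolli} applies. This covers $n=2$. If $n\ge3$ and $N(o)=\{z\}$, then $F_t(H,o)=F_{t+1}(H-o,z)+2t+1$. The result follows by induction, since $\ell_{t+1}(p,q)+2t+1=\ell_t(p+1,q)$.

Suppose that $2\le d\le n-2$, and let primes now refer to $H-o$. Send a unit flow from $u\ne o$ through $H-o$ to the uniform distribution $\bp_o$ on $N(o)$, and from there to $o$. Thomson's principle gives $r_{u,o}\le1/d+(\|e_u-\bp_o\|')^2$. The Laplacian eigenvalues of $H-o$ are at most $n-1$, so $(\|e_z-\bp_o\|')^2\ge(1-1/d)/(n-1)$ for $z\in N(o)$. By \eqref{eq:var},
\[
r_{u,o}\le\theta+\frac1d\sum_{z\in N(o)}r'_{u,z},\qquad\text{where }\theta=\frac{n-d}{d(n-1)}.
\]
Also $r_{z,o}\le2/(d+1)$ for $z\in N(o)$, since $N(o)$ is a clique. Hence
\[
F_t(H,o)\le\frac1d\sum_{z\in N(o)}F_{t+\theta}(H-o,z)+2td+2\le\psi_{n-1}(t+\theta)+2td+2.
\]
Let $(p,q)$ attain $\psi_{n-1}(t+\theta)$, and put $\mu=q(q-1)+2p$. Then $n-1\le\mu\le(n-1)(n-2)$, and
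\[
F_t(H,o)\le\ell_t(p,q)+\phi(d),\qquad\text{where }\phi(y)=\frac{\mu(n-y)}{y(n-1)}+2ty+2.
\]
If $p\ge1$ then $t\le q$, because
\[
0\ge\ell_{t+\theta}(p-1,q+1)-\ell_{t+\theta}(p,q)=(q-1)\bigl(2(t+\theta+p-1)-q\bigr)+1.
\]
It remains to show that $\phi(d)\le\max\{D_1,D_2\}$, where
\[
D_1=\ell_t(p+1,q)-\ell_t(p,q)=\mu+2t+1,\qquad D_2=\ell_t(p,q+1)-\ell_t(p,q)=2q(t+p)+2.
\]
As $\phi$ is convex, it suffices to check $y=2$ and $y=n-2$.

First, $\phi(2)\le\mu/2+4t+3/2$, so $\frac12(D_1+D_2)-\phi(2)\ge(q-3)t+pq$. This is nonnegative if $q\ge3$. It is also nonnegative if $q=2$, since then $p=n-3\ge1$ and $t\le2$.

Second, $\phi(n-2)\le2t(p+q-1)+4$, so $D_2-\phi(n-2)\ge2pq-2t(p-1)-2$. This is nonnegative if $p\ge1$, or if $p=0$ and $t\ge1$. If $p=0$ and $t<1$, then $q\ge3$ and $D_1-\phi(n-2)\ge q^2-3q+1>0$.
\end{proof}

\begin{corollary}\label{cor:lolli}
If $G$ is connected and $T\subsetneq V$, then $\Gamma(T)\le\Lambda(|T|)+1$. Consequently, $\E(G)\le\Lambda(n-1)+2$.
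\end{corollary}

\begin{proof}
We may assume that $h=|T|\ge1$. At each vertex of $T$ with several edges to $V\setminus T$, delete all but one of them. This does not decrease any entry of $g_T$. Indeed, $g_T=\sum_{i\ge0}(D_T^{-1}A_T)^iD_T^{-1}$, where $D_T$ and $A_T$ are the degree and adjacency matrices restricted to $T$. So $\Gamma(T)$ does not decrease. Now identify $V\setminus T$ to a single vertex $o$, obtaining a connected simple graph $H$. Then
\[
\Gamma(T)\le F_0(H,o)-h\le\psi_{h+1}(0)-h=\Lambda(h)+1.
\]
For the second assertion, Lemma \ref{lem:formula} gives $\K(G)\le n-1+\Gamma(V\setminus\{o\})$ for any vertex $o$.
\end{proof}

\section{Nordhaus--Gaddum bounds when both graphs are connected}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ and $\Gb$ be connected graphs on $n\ge2$ vertices. Then, after interchanging $G$ and $\Gb$ if necessary, there is an integer $h$ with $1\le h<n$ such that
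\[
\K(G)\le n+\Lambda(h)+C\qquad\text{and}\qquad\K(\Gb)\le n+W_n(h)+C.
\]
\end{theorem}

The proof has four steps. Step 1 splits the vertices into a linked set of $G$ and a linked set of $\Gb$, and chooses $h$ to fit $\E(G)$. Step 2 shows by double counting that, unless we are already done, all but $O(h)$ vertices form a linked set in $G$. Step 3 uses the lollipop bound to find about $h$ vertices of small degree in $G$. Step 4 shows that these vertices are adjacent to almost everything in $\Gb$, which bounds $\E(\Gb)$.

\begin{proof}
Let $A$ be a sufficiently large absolute constant. The implied constants below do not depend on $A$. If one of the two graphs has excess at most $A$, call it $\Gb$ and take $h=n-1$, using Corollary \ref{cor:lolli}. So assume that both excesses are greater than $A$. By the same corollary, $n$ is large.

\medskip
\textit{Step 1.}
Take the partition $V=X\cup Y$ from Lemma \ref{lem:split}(b). Both parts are nonempty, since otherwise Proposition \ref{prop:dom}(a) would make one excess $O(1)$. There cannot be both a vertex $u\in X$ with $d_Y(u)=0$ and a vertex $v\in Y$ with $\db_X(v)=0$, since $\{u,v\}$ is an edge of one of the two graphs. Interchanging $(G,Y)$ and $(\Gb,X)$ if necessary, we may assume that
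\[
\db_X(v)\ge1\qquad\text{for all }v\in Y.
\]
Let $h$ be the least positive integer with $\E(G)\le\Lambda(h)+2$. Then $h<n$, $h$ is large because $A$ is, and
\begin{equation}\label{eq:min}
\E(G)>\Lambda(h-1).
\end{equation}
If $\E(\Gb)\le W_n(h)$ we are done, so assume that $\E(\Gb)>\max\{A,W_n(h)\}$. If $h+1\le n/4$ then $W_n(h)\ge n/(4h)$, and otherwise $n/h\le8$. In both cases $\E(\Gb)=\Omega(n/h)$.

\medskip
\textit{Step 2.}
Put $B=\sum_{v\in Y}1/\db_X(v)$. Proposition \ref{prop:dom}(a), applied to $\Gb$ and its linked set $X$, gives $\E(\Gb)=O(1+B)$. Therefore
\begin{equation}\label{eq:B}
B=\Omega(n/h)\qquad\text{and}\qquad B=\Omega(A).
\end{equation}
Define $X_0,X_1,k,R$ as in Proposition \ref{prop:dom}, for $G$ and $Y$. For $u\in X$, let $\sigma_u=\sum_{v\in Y\setminus N(u)}1/\db_X(v)$. Then $\sum_{u\in X}\sigma_u=|Y|$. Every $v\in Y$ has $\db_X(v)\ge\max\{k,1\}$, so
\begin{equation}\label{eq:count}
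B\le\sigma_u+\frac{d_Y(u)}{\max\{k,1\}}\qquad(u\in X).
\end{equation}
Summing \eqref{eq:count} over $X_0$ gives $kB\le n$. Dividing it by $d_Y(u)$ and summing over $X_1$ gives $RB\le|Y|+|X|=n$, so $R=O(h)$. By \eqref{eq:min} and Proposition \ref{prop:dom}(a), $\Lambda(h-1)=O(k^3+h)$. As $h$ is large, $k=\Omega(h)$. With \eqref{eq:B}, this shows that
\[
h=O(n/B)=O(n/A)\qquad\text{and}\qquad kB\ge2c_1n
\]
for an absolute constant $c_1>0$.

Let $X'=\{u\in X:d_Y(u)<c_1n\}$, $Y'=V\setminus X'$ and $x=|X'|$. By \eqref{eq:count}, every $u\in X'$ has $\sigma_u\ge B/2$. Hence $x\le2n/B=O(h)$. Since $A$ is large, $x$ and $h$ are at most $n/10$.

We claim that $Y'$ is $c_2$-linked in $G$ for an absolute constant $c_2>0$. The degree condition is clear. For any $f$,
\[
c_1n\sum_{u\in Y'\setminus Y}(f_u-f_Y)^2\le2\sum_{u\in Y'\setminus Y}\ \sum_{v\in N(u)\cap Y}\bigl((f_u-f_v)^2+(f_v-f_Y)^2\bigr)\le\Bigl(2+\frac2{c_0}\Bigr)f^TLf.
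\]
Together with the inequality for $Y$, this gives $n\sum_{v\in Y'}(f_v-f_Y)^2=O(f^TLf)$. Replacing $f_Y$ with $f_{Y'}$ does not increase the sum, so the claim holds. Lemma \ref{lem:ground} now yields
\begin{equation}\label{eq:core}
\E(G)\le\Gamma(X')+O(1+h^2/n).
\end{equation}

\medskip
\textit{Step 3.}
For $T\subseteq X'$, let $\beta_T=\max_{u\notin T}g_{X'}(u,u)$. For fixed $w$, the function $g_{X'}(\cdot,w)-g_T(\cdot,w)$ is harmonic on $T$, and by \eqref{eq:green} it is at most $\beta_T$ outside $T$. By the maximum principle it is at most $\beta_T$ everywhere. So $\Gamma(X')\le\Gamma(T)+x^2\beta_T$. By \eqref{eq:min}, \eqref{eq:core} and Corollary \ref{cor:lolli},
\begin{equation}\label{eq:T}
\Lambda(h-1)<\E(G)\le\Lambda(|T|)+O(1+h^2/n+h^2\beta_T).
\end{equation}
Put $\rho=\min\{h^2,n/10\}\ge h$, and consider the sets $Z\subseteq T_1\subseteq T_2$ given by
\begin{gather*}
Z=\{u\in X':\dist(u,Y')\ge3\},\\
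T_1=\{u\in X':d_{Y'}(u)\le h\},\qquad T_2=\{u\in X':d_{Y'}(u)\le\rho\}.
\end{gather*}
By \eqref{eq:green}, $\beta_Z\le2$, $\beta_{T_1}\le1/h$ and $\beta_{T_2}\le1/\rho$. So the error term in \eqref{eq:T} is $O(h^2)$ for $Z$, $O(h)$ for $T_1$, and $O(1+h^2/n)$ for $T_2$. Since $h$ is large, \eqref{eq:Lambda} gives
\begin{equation}\label{eq:sizes}
|Z|\ge h/2,\qquad|T_1|\ge h-1,\qquad\E(G)\le\Lambda(|T_2|)+O(1+h^2/n).
\end{equation}
If $|T_1|=h-1<|T_2|$, let $T$ consist of $T_1$ and one more vertex of $T_2$. Otherwise let $T=T_1$. Then either $|T|\ge h$, or $T=T_2$ and $|T|=h-1$.

\medskip
\textit{Step 4.}
Each vertex of $T$ has degree at most $x+\rho\le n/5$ in $G$. By Lemma \ref{lem:split}(a), $T$ is $c_0$-linked in $\Gb$. In $G$ we also have
\[
\vol(T)\le x(x+h)+\rho=O(h^2).
\]
A neighbour in $G$ of a vertex of $Z$ is at distance at least $2$ from $Y'$, so it lies in $T_1$. Hence $\db_T(v)\ge|Z|\ge h/2$ for every $v\notin T$, and
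\[
\sum_{v\notin T}\Bigl(\frac1{\db_T(v)}-\frac1{|T|}\Bigr)=\sum_{v\notin T}\frac{d_T(v)}{|T|\,\db_T(v)}\le\frac{\vol(T)}{|Z|^2}=O(1).
\]
Proposition \ref{prop:dom}(b), applied to $\Gb$ and $T$, gives $\E(\Gb)\le W_n(|T|)+O(1)$.

If $|T|\ge h$, the theorem holds with the integer $h$, because $W_n$ is decreasing. Suppose that $T=T_2$ has $h-1$ vertices. If $h^2\le n$, the theorem holds with $h-1$, by \eqref{eq:sizes}. If $h^2>n$, then $W_n(h-1)\le W_n(h)+O(1)$ by \eqref{eq:W}, and the theorem holds with $h$.
\end{proof}

\section{Extremal graphs and joins}\label{sec:sharp}

To show that Theorem \ref{thm:main} is sharp, we attach a lollipop to a complete multipartite graph. In the complement, the lollipop vertices become hubs joined to many disjoint cliques. The construction plays the same role as those in \cite{KM,SZD} for the spectral gap, but here many eigenvalues of the complement contribute.

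\begin{proposition}\label{prop:constr}
Let $n$ be sufficiently large, and let $2\le j\le h\le n/10$. There is a graph $G$ on $n$ vertices such that $G$ and $\Gb$ are connected and
\[
\K(G)=n+\Lambda(j)+O(1+j^5/n^2),\qquad\K(\Gb)=n+W_n(h)+O(1).
\]
\end{proposition}

\begin{proof}
Let $\kappa=\lceil\sqrt{n/(h+1)}\,\rceil\ge3$. On a set $Y$ of $n-h$ vertices, take the complete multipartite graph with parts $\{o\},Q_1,\dots,Q_\kappa$. Here the sizes $s_1\ge\dots\ge s_\kappa$ of the sets $Q_i$ differ by at most one. Let $(p,q)$ attain $\Lambda(j)$. We have $p\ge1$, because $p=0$ gives the value $j+1$ and $p=1$ gives $j^2$. Attach a $(p,q)$-lollipop with root $o$, and attach $h-j$ leaves to $o$. Let $T$ be the set of the $h$ new vertices, and let $G$ be the resulting graph.

The graph $G$ is connected. In $\Gb$, each $Q_i$ is a clique that is joined to all of $T$ and to nothing else, and $o$ has $j-1\ge1$ neighbours in $T$. So $\Gb$ is connected. By Lemma \ref{lem:split}(a), $Y$ is $c_0$-linked in $G$ and $T$ is $c_0$-linked in $\Gb$.

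In $G$, the $h-j$ leaves contribute nothing to $\Gamma(T)$, so \eqref{eq:lolli} gives $\Gamma(T)=\Lambda(j)+O(1)$. Also $\vol(T)\le h+j^2$, $\mathbf d^Tg_T\mathbf d\le h+j^5$ and $m=\Omega(n^2)$. Since $j^2/n\le1+j^5/n^2$, the two bounds of Lemma \ref{lem:ground} give the estimate for $\K(G)$.

Proposition \ref{prop:dom}(b) applies to $\Gb$ and $T$ with $\eta\le1$, so $\E(\Gb)\le W_n(h)+O(1)$. For the reverse inequality, apply the Courant--Fischer theorem in $\Gb$ to the functions that are constant on each of $Q_1,\dots,Q_i$ and zero elsewhere. This shows that the transition eigenvalues of $\Gb$ satisfy $1-\lambda_i\le h/(s_i+h-1)$ for $i\le\kappa$. Since $\lambda^2/(1-\lambda)\ge1/(1-\lambda)-2$, equation \eqref{eq:excess} gives
\begin{equation}\label{eq:lower}
\E(\Gb)\ge\sum_{i=2}^\kappa\frac{s_i-h-1}h=\frac{n-h-1-s_1-(\kappa-1)(h+1)}h\ge W_n(h)-O(1).
\end{equation}
The last step holds because $s_1-1$ and $(\kappa-1)(h+1)$ are both at most $\sqrt{n(h+1)}$.
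\end{proof}

The graphs not covered by Theorem \ref{thm:main} are the disconnected graphs and their complements, the joins. The same function $W_n$ governs them. The next result refines the bound $3n$ of \cite{KMC}.

\begin{proposition}\label{prop:join}
Let $G$ be a disconnected graph on $n$ vertices whose largest component has $n-h$ vertices. Then
\[
\K(\Gb)\le n-2+\frac nh\qquad\text{and}\qquad\K(\Gb)\le n+W_n(h)+O(1).
\]
For all $1\le h<n$, the second bound is attained up to an additive constant.
\end{proposition}

\begin{proof}
The Laplacian eigenvalues of $G$ are at most $n-h$, so the nonzero ones of $\Gb$ are at least $h$. Lemma \ref{lem:formula}, applied to $\Gb$ with $\nu$ uniform on $V$, gives
\[
\E(\Gb)\le\frac1h\sum_v\db_v\Bigl(\frac1{\db_v}-\frac1n\Bigr)\le\frac nh.
\]
This also proves the remaining assertions when $h>n/10$ or $n$ is bounded, since then $\E(\Gb)$ and $W_n(h)$ are both $O(1)$.

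Let $h\le n/10$. The $h$ vertices outside the largest component form a $c_0$-linked set in $\Gb$, and Proposition \ref{prop:dom}(b) applies with $\eta=0$. For sharpness, take the multipartite graph from the preceding proof together with $h$ isolated vertices. The derivation of \eqref{eq:lower} is unchanged.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The smaller Kemeny's constant}

For $n\ge4$, let $M(n)$ be the maximum of $\min\{\K(G),\K(\Gb)\}$ over graphs $G$ on $n$ vertices such that $G$ and $\Gb$ are connected.

\begin{theorem}\label{thm:min}
We have
\[
M(n)=n+\max_{1\le h<n}\min\{\Lambda(h),W_n(h)\}+O(1)=n+\Bigl(\frac4{27}\Bigr)^{1/4}n^{3/4}+O(\sqrt n).
\]
\end{theorem}

\begin{proof}
Put $h_*=(27n/4)^{1/4}$ and $w=n/h_*=4h_*^3/27=(4/27)^{1/4}n^{3/4}$. If $h\ge h_*$, then $W_n(h)\le w$. If $h\le h_*$, then $\Lambda(h)\le w+O(\sqrt n)$. For $h=\lfloor h_*\rfloor$, both functions equal $w+O(\sqrt n)$. This proves the second equality. It also shows that a maximizing $h$ is $\Theta(n^{1/4})$, since both $\Lambda(h)$ and $W_n(h)$ must be $\Omega(n^{3/4})$.

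In the first equality, the upper bound is Theorem \ref{thm:main}. The lower bound is Proposition \ref{prop:constr} with $j=h$ a maximizer, for which $j^5/n^2=o(1)$.
\end{proof}

By Theorem \ref{thm:min} and Proposition \ref{prop:join}, the bound $n+(4/27)^{1/4}n^{3/4}+O(\sqrt n)$ holds for every complementary pair, unless one of the two graphs has a component of order $n-h$ with $1\le h<h_*$. For such pairs the largest value is $n+W_n(h)+O(1)$.

\subsection{The attainable pairs}

The paper \cite{KMC} opens with plots of the points $(\K(G),\K(\Gb))$ for $n\le9$. The next theorem gives the shape of these plots for large $n$.

\begin{theorem}\label{thm:region}
Let $a_n\le b_n$ be real sequences tending to infinity. The following are equivalent.
\begin{enumerate}
\item[(i)] There are graphs $G_n$ on $n$ vertices, for all large $n$, such that $G_n$ and $\Gb_n$ are connected, $\K(\Gb_n)-n\sim a_n$ and $\K(G_n)-n\sim b_n$.
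\item[(ii)] $\displaystyle\limsup_{n\to\infty}a_n^3b_n/n^3\le4/27$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). By Theorem \ref{thm:main}, the numbers $\K(G_n)-n$ and $\K(\Gb_n)-n$ can be named $x$ and $y$ so that $x\le n/h+C$ and $y\le\Lambda(h)+C$ for some $h=h(n)$. Both tend to infinity, so $h\to\infty$ and $n/h\to\infty$. Hence $x^3y\le(4/27+o(1))n^3$. Since $a_n\le b_n$, either naming gives $a_n^3b_n\le(1+o(1))x^3y$. This proves (ii).

Assume (ii). Then $a_n=O(n^{3/4})$, so $h=\lfloor n/a_n\rfloor$ tends to infinity and is $o(n)$. Put $j=\min\{h,\lfloor(27b_n/4)^{1/3}\rfloor\}$. By (ii), $j\sim(27b_n/4)^{1/3}$. Thus $W_n(h)\sim a_n$, $\Lambda(j)\sim b_n$ and $j^5/n^2=o(b_n)$. Proposition \ref{prop:constr} gives (i).
\end{proof}

\subsection{The product}

\begin{corollary}
Let $G$ and $\Gb$ be connected, with $\K(\Gb)\le\K(G)$. Then $\E(\Gb)^3\E(G)=O(n^3)$, and
\[
\K(G)\K(\Gb)=n\K(G)+O(n^3).
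\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, one excess is $O(n/h)$ and the other is $O(h^3)$. Since $\E(\Gb)\le\E(G)$, the first assertion follows. By Corollary \ref{cor:lolli}, $\E(G)=O(n^3)$. Hence $\E(\Gb)\E(G)=O(n\,\E(G)^{2/3})=O(n^3)$, and also $\E(\Gb)=O(n^{3/4})$. So $(\K(\Gb)-n)\K(G)=(\E(\Gb)-2)(n-2+\E(G))=O(n^3)$.
\end{proof}

In particular, the product is at most $\frac4{27}n^4+O(n^3)$, compared with $\frac{3+\sqrt5}2n^4$ in \cite{LSY}. We do not claim that the constant $4/27$ is sharp for the product.

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:min} and Proposition \ref{prop:join} determine the extremal values of $\min\{\K(G),\K(\Gb)\}$ to within an additive constant. We have not tried to optimize this constant, and the value supplied by the proof is large. The results therefore say little about small graphs, and they do not identify the exact maximizers. It would be interesting to know whether, for large $n$, some maximizer for $M(n)$ is a complete multipartite graph with a lollipop attached.

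Theorem \ref{thm:region} assumes that both excesses tend to infinity. When $\K(G)$ is of order $n^3$, we have shown that $\K(\Gb)=n+O(1)$. The precise dependence of this bounded term on $\K(G)/n^3$ remains open.

\end{document}
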